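\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tO}{\widetilde{\mathrm{O}}^+}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title[Complete families of hyperk\"ahler manifolds]{Noether--Lefschetz divisors and complete families of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J42, 14J15, 14C22, 11F27.}
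\keywords{Hyperk\"ahler manifolds, moduli spaces, complete curves, Heegner divisors.}

\begin{abstract}
We study which moduli spaces of polarized hyperk\"ahler manifolds contain a complete curve. For $\Kum_n$-type, degree $2d$ and divisibility one, we show that, with finitely many exceptions, this happens exactly when $d>(n+1)\Delta$, where $-\Delta$ is the largest negative integer that is a square modulo $4d$. For $\Kn$-type we obtain the same threshold up to a bounded factor. In both series and for every divisibility, we prove that the moduli space is quasi-affine once $n/d$ is large enough. The main tool is a positivity theorem for Heegner divisors that is uniform in the lattice.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a class of polarized manifolds is whether its members can vary over a projective base without degenerating, that is, whether its moduli space contains a complete curve. For K3 surfaces and hyperk\"ahler manifolds, the moduli space is obtained from an orthogonal modular variety by removing the Noether--Lefschetz divisors along which the polarization stops being ample. The modular variety has many complete curves, so the question is how positive the removed divisors are.

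Borcherds--Katzarkov--Pantev--Shepherd-Barron \cite{BKPS98} showed that complete families of polarized K3 surfaces of degree $2$ are isotrivial, and found a non-isotrivial one in degree $28$. Debarre--Macr\`i \cite{DM22} constructed such families in all even degrees from $124$ on. They also gave examples of $\Kn$-type and $\Kum_n$-type; those of \cite[Theorems 1.2 and 1.3]{DM22} have degree at least quadratic in $n$. In the other direction, Imaike \cite{Ima24} proved isotriviality for certain families of fourfolds with an involution. In their work on cones of Noether--Lefschetz divisors, Barros--Beri--Flapan--Williams \cite{BBFW} proved that the moduli space of $\Kum_2$-type fourfolds of degree $2$ and divisibility $2$ is quasi-affine, using that its modular variety has Picard rank one. This leaves two questions for the two infinite series of hyperk\"ahler manifolds:
\begin{enumerate}
\item In which dimensions and degrees does the moduli space contain a complete curve?
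\item Is quasi-affineness confined to a few small examples?
\end{enumerate}

The answer to the first question turns out to be arithmetic. Let $\Delta(d)$ be the least positive integer such that $-\Delta(d)$ is a square modulo $4d$. Throughout, polarizations are ample and primitive.

\begin{theorem}\label{thm:kum}
For all but finitely many pairs $(n,d)$ with $n\ge2$, the moduli space of polarized hyperk\"ahler manifolds of $\Kum_n$-type with degree $2d$ and divisibility $1$ contains a complete curve if and only if
\[
d>(n+1)\,\Delta(d).
\]
The ``if'' part has no exceptions.
\end{theorem}

For instance, if $d$ is a prime congruent to $1$ modulo $3$, the condition reads $d>3n+3$. The function $\Delta$ is unbounded, but $\Delta(d)\ll_\varepsilon d^{1/4+\varepsilon}$, so complete curves exist for all $d\ge C_\varepsilon n^{4/3+\varepsilon}$.

\begin{theorem}\label{thm:k3}
Let $\cM$ be the moduli space of polarized hyperk\"ahler manifolds of $\Kn$-type, $n\ge2$, with degree $2d$ and divisibility $1$.
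\begin{enumerate}
\item For all but finitely many $(n,d)$ with $d\le(n-1)\Delta(d)$, there is no complete curve in $\cM$.
\item There is a complete curve in $\cM$ if $d>2^{30}n\Delta(d)$. When $\Delta(d)\ge2^{30}$, it is enough that $d>n\Delta(d)$.
\end{enumerate}
\end{theorem}

Section \ref{sec:curves} gives versions of both theorems for all divisibilities up to $\sqrt n$. We have not determined the exceptional pairs.

\subsection{Quasi-affineness results}
Put $N=n+1$ for $\Kum_n$-type and $N=n-1$ for $\Kn$-type. Our answer to the second question places no restriction on the divisibility.

\begin{theorem}\label{thm:affine}
There are absolute constants $c_0>0$ and $n_0$ with the following property. Let $\cM$ be a component of the moduli space of polarized hyperk\"ahler manifolds of $\Kum_n$-type or $\Kn$-type of degree $2d$.
\begin{enumerate}
\item If $d\le c_0N$, then $\cM$ is quasi-affine.
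\item If $n\ge n_0$ and $d<3N$, then every family of members of $\cM$ over a connected projective base is isotrivial.
\end{enumerate}
For $\Kum_n$-type and infinitely many $n$, the conclusion of \textup{(2)} fails for a component with $d=3N$.
\end{theorem}

\subsection{Positivity of Heegner divisors}
The Picard ranks of the modular varieties involved are unbounded, so the cone computations of \cite{BM19,BBFW} cannot be used one lattice at a time. We prove instead a statement that is uniform in the lattice, Theorem \ref{thm:positivity}.

The intersection numbers of a complete curve with Heegner divisors are the coefficients of a modular form, so they obey a summation formula. As in the linear programming method of Cohn--Elkies and Cohn--Gon\c calves \cite{CE03,CG19}, we exploit the signs of its terms. Applied to a Gaussian, the formula bounds the intersections with divisors defined by short dual vectors. The bound then improves itself, because all multiples of a vector define the same divisor. Applied to a bump function, the formula now shows that the curve meets a divisor in a prescribed range.

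Combined with the geometry of numbers, this confines complete curves of hyperk\"ahler manifolds of degree small compared with $n^2$ to explicit Noether--Lefschetz loci (Theorem \ref{thm:structure}). The existence of these loci is governed by $\Delta(d)$, and Burgess's bound shows that they exist in all larger degrees.

\section{Preliminaries}

We write $x\cdot y$ for the bilinear form of an even lattice $T$, and $D(T)=T^\vee/T$.

\subsection{Heegner divisors}
Let $T$ have signature $(2,t-2)$ with $t\ge3$. Let $\cD_T$ be its period domain, let $\tO(T)$ be the group of isometries preserving $\cD_T$ and acting trivially on $D(T)$, and put $X_T=\cD_T/\tO(T)$. The Hodge class $\lambda$ is ample on $X_T$. If $t\ge5$, then $X_T$ contains complete curves, since its Baily--Borel boundary has dimension at most one.

For a negative line $\ell\subset T_\Q$, the hyperplanes orthogonal to the lines in the orbit $[\ell]$ form an invariant divisor, with class $P_\ell\in\Pic_\Q(X_T)$. For $m>0$ and $\mu\in D(T)$, the Heegner divisor is
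\[
H_{-m,\mu}=\sum_{[\ell]}\#\{y\in\ell\cap(\mu+T):y^2=-2m\}\,P_\ell .
\]
Let $V_T\subset\Pic_\R(X_T)$ be the span of $\lambda$ and the $P_\ell$. It is finite-dimensional if $t\ge5$ and $T$ splits off two hyperbolic planes \cite[Section 2]{BBFW}.

Let $\varphi$ be a linear functional on $V_T$. By \cite{Bor99,McG03}, see also \cite{KM90}, the series
\[
f_\mu(\tau)=-\delta_{\mu,0}\,\varphi(\lambda)+\sum_{m>0}\varphi(H_{-m,\mu})e^{2\pi im\tau}
\]
are the components of a holomorphic modular form of weight $t/2$ for the Weil representation. In particular, their coefficients grow polynomially and
\begin{equation}\label{eq:modular}
f_\mu(\tau)=-\frac{(\tau/i)^{-t/2}}{\sqrt{|D(T)|}}\sum_{\mu'\in D(T)}e^{2\pi i\,\mu\cdot\mu'}f_{\mu'}(-1/\tau).
\end{equation}
The minus sign, which comes from the signature, will be essential.

The next lemma uses Poincar\'e series of the kind considered by Looijenga \cite{Loo03}.

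\begin{lemma}\label{lem:poincare}
If exactly $r$ lines of $[\ell]$ are orthogonal to $x\in\cD_T$, then a positive multiple of $P_\ell+r\lambda$ has a section that does not vanish at $x$.
\end{lemma}

\begin{proof}
Choose a primitive vector $y$ on each line of $[\ell]$, and an even integer $k>t$. Since $y^2$ is fixed, $|y\cdot Z|$ is comparable to the Euclidean size of $y$ for all but finitely many $y$, locally uniformly in the period vector $Z$. Hence the $r$-th elementary symmetric function of the $(y\cdot Z)^{-k}$ converges. It is a meromorphic modular form of weight $kr$ with poles of order at most $k$ along $P_\ell$. Its product with $\prod_{y\perp x}(y\cdot Z)^k$ equals $1$ at $x$.
\end{proof}

\subsection{Moduli spaces and walls}
Let $\cM$ be a component of the moduli space of polarized manifolds of $\Kum_n$-type or $\Kn$-type, with degree $2d$ and divisibility $\gamma$. The Mukai lattice $\tL$ is $U^{\oplus4}$, respectively $U^{\oplus4}\oplus E_8(-1)^{\oplus2}$. There is a monodromy-invariant orbit of embeddings identifying the second cohomology with $v^\perp\subset\tL$, where $v$ is primitive and $v^2=2N$ \cite{Mar11,Wie18}. Let $h\in v^\perp$ be the polarization, and put
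\[
W=h^\perp\subset\tL,\qquad \Lambda_h=W\cap v^\perp,\qquad \cD=\cD_{\Lambda_h}.
\]
Then $|D(W)|=2d$, the dual $W^\vee$ is the orthogonal projection of $\tL$ to $W_\Q$, and $\Lambda_h$ splits off two hyperbolic planes.

A \emph{wall vector} is a nonzero $w\in W$ such that
\[
0\le w\cdot v\le N\qquad\text{and}\qquad
w^2\ge\begin{cases}0&\text{for $\Kum_n$-type,}\\-2&\text{for $\Kn$-type.}\end{cases}
\]
Let $\cD^\circ\subset\cD$ be the set of points orthogonal to no wall vector. The Torelli theorem \cite{Mar11} and the description of ample cones \cite{BM14,BHT15,Yos16,KLM19} give the following; see \cite[Proposition 4.7]{Son23}.

\begin{theorem}
The period map identifies $\cM$ with the quotient of $\cD^\circ$ by the polarized monodromy group, which has finite index in $\mathrm{O}^+(\Lambda_h)$.
\end{theorem}

\subsection{Admissible discriminants}\label{ss:admissible}
Choose $f_0\in\tL$ with $f_0\cdot v=1$, and put $b_0=f_0\cdot h$. Since $\tL=\Z f_0+v^\perp$ and $h\cdot v^\perp=\gamma\Z$, we have $h-b_0v\in\gamma\tL$. It follows that $b_0$ is prime to $\gamma$, and that $\Z v+\Z h$ has index $\gamma$ in its saturation. By symmetry, $v\cdot W=\gamma\Z$. In particular, $\gamma$ divides $2d$ and $2N$.

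We call a positive integer $\Delta$ \emph{admissible} if
\[
\Delta=4dk-b^2\qquad\text{with }k,b\in\Z,\quad b\equiv b_0\pmod\gamma,
\]
and we let $\Delta(\cM)$ be the least one. Reducing modulo $4$ shows that $\Delta(\cM)\ge3$. If $\gamma=1$, then $\Delta(\cM)=\Delta(d)$.

Given such $k$ and $b$, there is $f\in\tL$ with
\begin{equation}\label{eq:f}
f\cdot v=1,\qquad f\cdot h=b,\qquad f^2=2k.
\end{equation}
Indeed, let $e,e'$ be the standard basis of a hyperbolic plane in $\Lambda_h$. Solve the two linear equations in its orthogonal complement, and add $e+k'e'$ for a suitable $k'$. Since $f\cdot e'=1$, the lattice $\Z v+\Z h+\Z f$ again has index $\gamma$ in its saturation. The projection $\xi=f-\frac b{2d}h\in W^\vee$ satisfies
\begin{equation}\label{eq:xi}
\xi\cdot v=1,\qquad \xi^2=\Delta/2d.
\end{equation}
Conversely, if $\xi\in W^\vee$ has $\xi\cdot v=1$ and $\xi^2>0$, then $2d\,\xi^2$ is admissible.

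\section{Positivity of Heegner divisors}

In this section $W$ is any nondegenerate even lattice, $\kappa$ is its rank, and $D=|D(W)|$. Implied constants depend only on $\kappa$.

Let $T\subset W$ be a primitive sublattice of signature $(2,t-2)$ with $t\ge3$, and let $\Pi\subset W_\R$ be its orthogonal complement. We write $a=a_\Pi+a_T$ accordingly. The group $\tO(T)$ acts on $W$, fixing $\Pi$ pointwise. Let $\Gamma$ be the projection of $W$ to $\Pi$, so that $\Gamma^\vee=W^\vee\cap\Pi$.

Fix a majorant on $\Pi$, that is, a Euclidean norm $|x|^2=x_+^2-x_-^2$ given by an orthogonal splitting into definite subspaces. When $a_T$ is negative or zero, put $|a|^2=|a_\Pi|^2-a_T^2$. Let $\nu(R)$ be the number of vectors of $\Gamma^\vee$ of length at most $R$.

Finally, let $S\subset T_\Q$ be a negative definite subspace, and put $\Pi'=\Pi\oplus S_\R$. Let $r_\ell$ be the number of lines of $[\ell]$ contained in $S$. We call a functional $\varphi$ on $V_T$ \emph{$S$-positive} if
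\[
\varphi(\lambda)\ge0\qquad\text{and}\qquad \varphi_\ell:=\varphi(P_\ell+r_\ell\lambda)\ge0\quad\text{for all }\ell.
\]
For example, the degree on a complete curve lying in no Heegner divisor is $0$-positive. Nonzero $S$ will be needed only for quasi-affineness.

\begin{theorem}\label{thm:positivity}
There is a constant $K\ge1$, depending only on $\kappa$, with the following property. Let $\rho\ge1$ and assume that
\begin{enumerate}
\item[(a)] $W\cap\Pi'$ has no nonzero vector of length less than $1$;
\item[(b)] every vector of $W^\vee\cap\Pi'$ of length at most $K/\rho$ lies in $\Pi$;
\item[(c)] $\rho^{\,t-\dim S}\,\nu(1/\rho)\ge K\sqrt D$.
\end{enumerate}
Then for every nonzero $S$-positive $\varphi$ and every $x_0\in\Gamma$ there is $w\in W$ with
\[
|w_\Pi-x_0|\le\rho,\qquad -\rho^2\le w_T^2<0,\qquad \varphi(P_{\Q w_T})>0.
\]
\end{theorem}

The discriminant of $T$ does not appear in the hypotheses. This matters because $T$ will be the generic transcendental lattice of an unknown curve.

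\subsection{A summation formula}
Fix an $S$-positive $\varphi$. We use test functions $F(x,y)=G(x)g(y)$ on $\Pi\times\R^t$. Here $G$ is a Schwartz function, and $g$ is either $e^{\pi i\tau|y|^2}$ with $\operatorname{Im}\tau>0$, or $\psi(|y|^2)$ with $\psi\in C_c^\infty(\R)$. Fourier transforms are taken for the bilinear form of $\Pi$ and the Euclidean form of $\R^t$. When $a_T$ is negative or zero, $F(a)$ means $F(a_\Pi,y)$ with $|y|^2=-a_T^2$, and likewise for $\widehat F$.

For $A\in\{W,W^\vee\}$, let $A_\ell$ be the set of $a\in A$ with $a_T\in\ell\setminus\{0\}$. Define
\begin{align}
\Sigma_A(F)&=\sum_{[\ell]}\varphi(P_\ell)\sum_{a\in A_\ell}F(a)-\varphi(\lambda)\sum_{a\in A\cap\Pi}F(a)\label{eq:sum1}\\
&=\sum_{[\ell]}\varphi_\ell\sum_{a\in A_\ell}F(a)-\varphi(\lambda)\sum_{a\in A\cap\Pi'}F(a).\label{eq:sum2}
\end{align}
These sums converge absolutely, since $\varphi_\ell\ge0$ and the $\varphi(H_{-m,\mu})$ grow polynomially. The following identity is of Voronoi type; compare \cite{CT22}.

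\begin{lemma}\label{lem:voronoi}
We have $\sqrt D\,\Sigma_W(F)=-\Sigma_{W^\vee}(\widehat F)$.
\end{lemma}

\begin{proof}
Put $W_0=W\cap\Pi$ and $\mathcal G=W/(W_0\oplus T)\subset D(W_0)\oplus D(T)$. For $g=e^{\pi i\tau|y|^2}$,
\[
\Sigma_W(F)=\sum_{(\alpha,\mu)\in\mathcal G}f_\mu(\tau)\sum_{x\in\alpha+W_0}G(x).
\]
Apply \eqref{eq:modular} to the first factor and Poisson summation to the second. Summing the resulting characters over $\mathcal G$ gives $|\mathcal G|$ times the indicator function of $\mathcal G^\perp=W^\vee/(W_0\oplus T)$. The identity follows, because $|\mathcal G|^2D=|D(W_0)|\,|D(T)|$ and $\widehat g=(\tau/i)^{-t/2}e^{-\pi i|y|^2/\tau}$.

For the second kind of $g$, write $\psi(s)=\int_\R\beta(u)e^{\pi i(u+i)s}\,du$ with $\beta$ Schwartz, and integrate the identity for $\tau=u+i$. This is allowed since the sums of absolute values grow polynomially in $u$.
\end{proof}

\subsection{Counting lattice points}
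For a discrete subgroup $A$ of a Euclidean space of dimension at most $\kappa$, let $A(R)$ be the number of its vectors of length at most $R$.

\begin{lemma}\label{lem:count}
\textup{(1)} For $s\ge1$, any ball of radius $sR$ contains at most $(3s)^\kappa A(R)$ points of $A$. Consequently $\sum_{a\in A}e^{-\pi|a|^2/R^2}\asymp A(R)$.

\textup{(2)} Let $A_0\subset A$ with $A/A_0\cong\Z$, and put $q(R)=(A(R)-A_0(R))/A_0(R)$. Then $q(R)\ll j^{-1}q(2jR)$ for every integer $j\ge1$.
\end{lemma}

\begin{proof}
(1) Take a maximal set of points of $A$ in the ball with mutual distances greater than $R$. By comparing volumes, it has at most $(2s+1)^\kappa$ elements. The balls of radius $R$ around them contain all the points to be counted.

(2) Let $J(R)\subset\Z$ be the set of nonzero cosets with a representative of length at most $R$. By (1), such a coset contains $\ll A_0(R)$ vectors of length at most $R$. It contains at least $A_0(R)\gg A_0(2R)$ vectors of length at most $2R$. Thus
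\[
q(R)\ll\#J(R)\ll q(2R).
\]
The set $J(R)$ is symmetric. If it is nonempty with maximum $e$, the numbers $ie+e'$, for $0\le i<j$ and $0<e'\in J(R)$, are distinct elements of $J(jR)$. Hence $\#J(jR)\ge j\,\#J(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positivity}]
Let $\nu'(R)=(W^\vee\cap\Pi')(R)$ and
\[
M(R)=\sum_{[\ell]}\varphi_\ell\,\#\{\xi\in(W^\vee)_\ell:|\xi|\le R\}.
\]
Throughout, $R=s/\rho$ with $s\ge1$. We have
\begin{equation}\label{eq:nuprime}
\nu'(R)-\nu(R)\ll K^{-1}s^\kappa\nu(R).
\end{equation}
Indeed, by (b) the left side vanishes for $s\le K$, and for $s>K$ Lemma \ref{lem:count}(1) gives $\nu'(R)\le(3s/K)^\kappa\nu(K/\rho)$.

\emph{Step 1: a first bound.} The Gaussian $F_R=e^{-\pi R^2(|x|^2+|y|^2)}$ has Fourier transform $R^{-\kappa}F_{1/R}$. Apply Lemma \ref{lem:voronoi}, and drop the nonnegative part of \eqref{eq:sum2} for $A=W$. This gives
\[
\Sigma_{W^\vee}(F_{1/R})\le\varphi(\lambda)\sqrt D\,R^\kappa\sum_{w\in W\cap\Pi'}F_R(w).
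\]
By (a), the last sum is $\ll\rho^{\dim\Pi'}$. By (c), the right side is therefore $\ll\varphi(\lambda)K^{-1}s^\kappa\nu(R)$. Expanding the left side by \eqref{eq:sum2}, and using Lemma \ref{lem:count}(1) and \eqref{eq:nuprime}, we obtain
\begin{equation}\label{eq:first}
M(R)\ll\varphi(\lambda)\,(1+K^{-1}s^\kappa)\,\nu(R).
\end{equation}
If $\varphi(\lambda)=0$, this forces $\varphi=0$. So we may assume $\varphi(\lambda)=1$.

\emph{Step 2: improving the bound.} Let $j=\lfloor K^{1/\kappa}\rfloor$. Apply Lemma \ref{lem:count}(2) to $\Gamma^\vee\subset W^\vee\cap(\Pi\oplus\ell_\R)$, multiply by $\varphi_\ell$, and sum over $[\ell]$. Using \eqref{eq:first} at radius $2jR$, we find
\[
\frac{M(R)}{\nu(R)}\ll\frac1j\cdot\frac{M(2jR)}{\nu(2jR)}\ll\frac{s^\kappa}{j}.
\]
Together with \eqref{eq:nuprime} and $\nu(R)\ll s^\kappa\nu(1/\rho)$, this yields
\begin{equation}\label{eq:second}
M(R)+\nu'(R)-\nu(R)\ll j^{-1}s^{2\kappa}\nu(1/\rho).
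\end{equation}

\emph{Step 3: a bump function.} Fix a smooth $\psi\ge0$ supported in $[-1,1]$ and equal to $1$ on $[0,1/4]$. Put
\[
F(x,y)=\psi\big(|x-x_0|^2/\rho^2\big)\,\psi\big(|y|^2/\rho^2\big).
\]
Then $|\widehat F(\xi)|\ll\rho^\kappa(1+\rho|\xi|)^{-2\kappa-1}$. We use Lemma \ref{lem:voronoi} and \eqref{eq:sum2}, and bound the terms with $\xi\notin\Pi$ by summing \eqref{eq:second} over $s=1,2,4,\dots$. The result is
\[
\sqrt D\,\Sigma_W(F)=\sum_{\xi\in\Gamma^\vee}\widehat F(\xi,0)+O\big(j^{-1}\rho^\kappa\nu(1/\rho)\big).
\]
Since $x_0\in\Gamma$, Poisson summation and Lemma \ref{lem:count}(1) give
\begin{align*}
\sum_{\xi\in\Gamma^\vee}\widehat F(\xi,0)&=\covol(\Gamma)\sum_{x\in\Gamma}\int_{\R^t}F(x,y)\,dy\gg\rho^t\covol(\Gamma)\,\Gamma(\rho/2)\\
&\gg\rho^t\covol(\Gamma)\sum_{x\in\Gamma}e^{-\pi|x|^2/\rho^2}
=\rho^\kappa\sum_{\xi\in\Gamma^\vee}e^{-\pi\rho^2|\xi|^2}\gg\rho^\kappa\nu(1/\rho).
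\end{align*}
Hence $\Sigma_W(F)>0$ once $K$ is large in terms of $\kappa$. By \eqref{eq:sum1}, there are $\ell$ and $w\in W_\ell$ with $\varphi(P_\ell)>0$ and $F(w)>0$.
\end{proof}

\section{Isotriviality}

We return to $W=h^\perp\subset\tL$, so $D=2d$ and implied constants are absolute. We call a rational subspace $\Pi\subset W_\R$ \emph{wall-free} if it has signature $(1,\dim\Pi-1)$, contains $v$, and contains no wall vector. A vector $z\in\Pi$ with $z^2>0$ defines the majorant
\[
|x|^2=2(x\cdot z)^2/z^2-x^2 .
\]
We call $z$ a \emph{center} if $z^2\ge100$ and either $z=\theta v$ with $\frac13\le\theta\le\frac12$, or $z\cdot v=N/2$. A center always comes with this majorant and with the radius $\rho=|z|/10\ge1$.

\begin{lemma}\label{lem:center}
Let $z$ be a center in a wall-free subspace $\Pi$.
\begin{enumerate}
\item $W\cap\Pi$ has no nonzero vector of length less than $1$.
\item Let $w=z+e+y\in W$, where $e\in\Pi$, $|e|\le2\rho$, $y\perp\Pi$ and $y^2\ge-\rho^2$. Then $w$ or $v-w$ is a wall vector.
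\item If $\xi_1,\dots,\xi_k\in W^\vee\cap\Pi$ are linearly independent, then $|\xi_1\wedge\dots\wedge\xi_k|\ge(2d)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|x\cdot x'|\le|x||x'|$, $0<z\cdot v\le N$, and $|v|\le\sqrt2\,(z\cdot v)/(10\rho)$.

(1) A nonzero $w$ with $|w|<1$ has $w^2=0$. Since $v^\perp\cap\Pi$ is negative definite, $0<|w\cdot v|<|v|<N$. So $w$ or $-w$ would be a wall vector.

(2) We have $w^2\ge|z|^2-4\rho|z|-5\rho^2>0$ and $|w\cdot v-z\cdot v|<\frac13\,z\cdot v$. Thus $w$ is a wall vector unless $w\cdot v>N$. In that case $z=\theta v$ and $0<(v-w)\cdot v<N$. The same estimate with $(1-\theta)v$ in place of $z$ shows that $(v-w)^2>0$.

(3) Extend the majorant to $\R h\oplus\Pi$, with $h$ in the positive part. The lattice $A=\tL\cap(\R h+\sum_i\R\xi_i)$ contains $h$ and lifts of the $\xi_i$. Hence
\[
\covol(A)\le\sqrt{2d}\,|\xi_1\wedge\dots\wedge\xi_k|,
\]
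and it is enough to show that $\covol(A)\ge1$. Any vectors $a_i$ satisfy $|\det(a_i\cdot a_j)|\le|\bigwedge_i a_i|^2$, which settles the case where $A$ is nondegenerate. Otherwise, the radical of $A$ is an isotropic sublattice of $W\cap\Pi$. So it equals $\Z w$, with $|w|\ge1$ by (1). The Euclidean projection of $A$ along $w$ is integral and nondegenerate for the bilinear form, so it has covolume at least $1$. Thus $\covol(A)\ge|w|\ge1$.
\end{proof}

\subsection{Locating complete curves}

\begin{theorem}\label{thm:structure}
There is an absolute constant $c>0$ with the following property. If $d\le cN^2$, then every irreducible complete curve $C\subset\cM$ lies in the image of $\cD\cap\xi^\perp$ for some $\xi\in W^\vee$ with $\xi\cdot v=1$ and $\xi^2>0$. If such a curve exists, then $d\ge N\Delta(\cM)$, and the inequality is strict unless $\gamma=2N$.
\end{theorem}

\begin{proof}
We take $c$ as small as needed. Note that $N\ge c^{-1/2}$ is then large.

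Let $\widetilde C\subset\cD^\circ$ be an irreducible component of the preimage of $C$. The vectors of $\Lambda_h$ orthogonal to all of $\widetilde C$ form a negative definite lattice. Let $T$ be its orthogonal complement in $\Lambda_h$. It has signature $(2,t-2)$, and $t\ge3$ because $\widetilde C$ is not a point. The stabilizer of $\widetilde C$ in the monodromy group preserves $T$ and acts cocompactly on $\widetilde C$. Hence the image of $\widetilde C$ in $X_T$ is a complete curve. It lies in no Heegner divisor, so the degree on it is a nonzero $0$-positive functional $\varphi$.

The space $\Pi=T^\perp\subset W_\R$ is orthogonal to $\widetilde C$, so it is wall-free. Let $\Gamma$ be the projection of $W$ to $\Pi$. We record two facts about a center $z\in\Pi$.

\smallskip
(A) \emph{If $\rho^3\nu(1/\rho)\ge K\sqrt{2d}$, then the distance from $z$ to $\Gamma$ exceeds $\rho$.}
\smallskip

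Suppose that $x_0\in\Gamma$ is within $\rho$ of $z$. By Lemma \ref{lem:center}(1), Theorem \ref{thm:positivity} applies with $S=0$. It gives a vector $w$ which, after translation by $\tO(T)$, is orthogonal to a point of $\widetilde C$. By Lemma \ref{lem:center}(2), $w$ or $v-w$ is a wall vector. This contradicts $\widetilde C\subset\cD^\circ$.

\smallskip
(B) \emph{If $\xi\in\Gamma^\vee$ is primitive and $z\cdot\xi\in\Z$, then the distance from $z$ to $\Gamma$ is $O(\sqrt d\,|\xi|)$.}
\smallskip

We use the transference theorem \cite{Ban93}: the covering radius of a lattice, multiplied by the minimal length of its dual, is at most the rank. The dual of $\Gamma\cap\xi^\perp$ is $\Gamma^\vee/\Z\xi$, in which the class of $\eta$ has length $|\xi\wedge\eta|/|\xi|$. By Lemma \ref{lem:center}(3), the covering radius of $\Gamma\cap\xi^\perp$ is therefore $O(\sqrt d\,|\xi|)$. The hyperplane $z+\xi^\perp$ of $\Pi$ contains a coset of this lattice in $\Gamma$, which proves (B).

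Consider first the centers $\theta v$ with $\frac13\le\theta\le\frac12$. They share one majorant and have $\rho\asymp\sqrt N$, so (A) applies to all of them. In particular, $\Gamma$ has covering radius $\gg\sqrt N$. By transference there is a primitive $\xi\in\Gamma^\vee$ with $|\xi|\ll N^{-1/2}$. Now $\sqrt d\,|\xi|\ll\sqrt{cN}$, so (A) and (B) show that $\theta(v\cdot\xi)$ is not an integer for any $\theta\in[\frac13,\frac12]$. The integer $v\cdot\xi$ must then be $\pm1$, and we may assume that $v\cdot\xi=1$. It remains to find the sign of $\xi^2$.

Suppose that $\xi^2=0$, and write $\xi=f-\frac b{2d}h$ with $f\in\tL$. Then $4d$ divides $b^2$, so $m=2d/\gcd(b,2d)$ is at most $\sqrt d\le N$. Thus $m\xi\in W\cap\Pi$ is a wall vector, which is impossible.

Suppose that $\xi^2=-a<0$. Then $1/(2d)\le a\ll1/N$. The vector $u=v+\xi/a$ satisfies
\[
u\cdot\xi=0,\qquad u^2=u\cdot v=2N+1/a\asymp1/a .
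\]
Put $z=Nu/(2u^2)$. Then $z\cdot v=N/2$ and $z^2\asymp N^2a\ge1/(2c)$. So $z$ is a center, with $\rho\asymp N\sqrt a$. For its majorant, $|\xi|=\sqrt a$. Counting multiples of $\xi$ gives $\nu(1/\rho)\ge1/(\rho\sqrt a)$, and hence
\[
\rho^3\nu(1/\rho)\gg N^2\sqrt a\gg\sqrt d/c .
\]
So (A) applies. But by (B) the distance from $z$ to $\Gamma$ is $O(\sqrt{da})=O(\sqrt c\,\rho)$, a contradiction.

Therefore $\xi^2>0$, and $2d\,\xi^2$ is admissible. The Hodge index inequality in $\Pi$ gives $2N\xi^2\le1$, so $N\Delta(\cM)\le d$. Equality forces $\xi=v/2N$, and then $\gamma=2N$.
\end{proof}

\subsection{Quasi-affineness}

\begin{proposition}\label{prop:affine}
There is an absolute constant $c_0>0$ such that $\cM$ is quasi-affine whenever $d\le c_0N$.
\end{proposition}

\begin{proof}
Take $T=\Lambda_h$, so that $\Pi=\R v$, and put $X^\circ=\cD^\circ/\tO(T)$. Fix $x\in\cD^\circ$ and let $S=T_\Q\cap x^\perp$. Both $\Pi$ and $\Pi'=\Pi\oplus S_\R$ are wall-free. For small $c_0$, the vector $z=v/2$ is a center with $\rho>K\sqrt{2d}$.

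By Lemma \ref{lem:center}(3), every nonzero vector of $W^\vee\cap\Pi'$ has length at least $(2d)^{-1/2}>K/\rho$. This gives hypothesis (b) of Theorem \ref{thm:positivity}. It also shows that the rank one lattice $\Gamma$ has a point $x_0$ within $\rho$ of $z$. Hypothesis (a) is Lemma \ref{lem:center}(1), and (c) holds because $t-\dim S\ge2$. By the theorem and Lemma \ref{lem:center}(2), every nonzero $S$-positive functional is strictly positive on some divisor $P_\ell$ disjoint from $X^\circ$.

Consider the convex cone in $V_T$ generated by $\lambda$, all the classes $P_\ell+r_\ell\lambda$, and the classes $-P_\ell$ with $P_\ell$ disjoint from $X^\circ$. We have shown that no nonzero functional is nonnegative on it. As $V_T$ is finite-dimensional, the cone is all of $V_T$. Hence $-\lambda$ is a nonnegative combination of these generators, and the coefficients can be taken rational. By Lemma \ref{lem:poincare}, some $\lambda^{-k}$ with $k>0$ has a section $\sigma'$ on $X^\circ$ with $\sigma'(x)\ne0$.

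After taking powers, there is also a section $\sigma$ of the ample bundle $\lambda^k$ whose nonvanishing locus in $X^\circ$ is an affine neighborhood of $x$. The regular function $\sigma\sigma'$ has the same property. Since $x$ was arbitrary, $X^\circ$ is quasi-affine. Finally, $\cM$ is the quotient of a finite cover of $X^\circ$ by a finite group, so it is quasi-affine too.
\end{proof}

\section{Complete curves}\label{sec:curves}

We now construct complete curves in the loci singled out by Theorem \ref{thm:structure}. Let $\Delta$ be admissible with $d>N\Delta$, and choose $f$ and $\xi$ as in \eqref{eq:f} and \eqref{eq:xi}. The projection $\xi-v/2N$ of $\xi$ to $\Lambda_h\otimes\Q$ has square $\Delta/2d-1/2N<0$. So $\cD\cap\xi^\perp$ is a nonempty hyperplane section.

\begin{lemma}\label{lem:nowall}
No point of $\cD\cap\xi^\perp$ is orthogonal to a wall vector $w$ with $w^2\ge0$. If such a point is orthogonal to a wall vector with $w^2=-2$, then it is orthogonal to some $r\in\tL$ with $r^2=-2$ and $r\cdot h=r\cdot f=0$.
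\end{lemma}

\begin{proof}
The vectors of $W_\R$ orthogonal to the point form a Lorentzian space containing $v$, $\xi$ and $w$. The first two lie in the same open positive cone. If $w^2\ge0$, then $w$ and $v-w$ are nonzero vectors of its closure. So $w\cdot\xi$ and $(v-w)\cdot\xi$ are positive integers with sum $1$, which is absurd.

Let $w^2=-2$, and put $j=w\cdot v$ and $a=w\cdot\xi$. The projection of $w$ to the plane spanned by $v$ and $\xi$ has square at least $-2$, that is,
\[
j^2\xi^2+2a(Na-j)\le2(1-2N\xi^2)<2 .
\]
Since $0\le j\le N$, the integer $a(Na-j)$ is nonnegative, so it vanishes. If $a=0$, take $r=w$. Otherwise $a=1$ and $j=N$, and we take $r=v-w$.
\end{proof}

\subsection{Moduli of $\Kum_n$-type manifolds}

\begin{proposition}\label{prop:kum}
For $\Kum_n$-type, $\cM$ contains a complete curve if $d>N\Delta(\cM)$ or $\gamma=2N$.
\end{proposition}

\begin{proof}
In the first case, Lemma \ref{lem:nowall} shows that the three-dimensional domain $\cD\cap\xi^\perp$ lies in $\cD^\circ$. In the second, every wall vector has $w\cdot v=0$ and $w^2\ge0$, so $\cD^\circ=\cD$. In either case an orthogonal modular variety of dimension at least three maps finitely to $\cM$.
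\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Part (1) is Proposition \ref{prop:affine}. Part (2) follows from Theorem \ref{thm:structure} once $3N\le cN^2$, because $\Delta(\cM)\ge3$. For the last assertion, embed $A_2$ primitively in $U^{\oplus4}$. There are primitive vectors $v\in A_2$ with $v^2=2N$ for infinitely many $N$ prime to $3$. A generator $h$ of $v^\perp\cap A_2$ has $h^2=6N$ and $\gamma=2N$, so Proposition \ref{prop:kum} applies.
\end{proof}

\subsection{Moduli of $\Kn$-type manifolds}
Here we must also avoid the roots in Lemma \ref{lem:nowall}. As in \cite{BKPS98,DM22}, we use the transcendental lattice $T=U(2)^{\oplus2}\oplus\langle-4\rangle$ of a Kummer surface. We find a suitable embedding of it by averaging.

\begin{lemma}\label{lem:siegel}
Let $A$ be the discriminant form of an even negative definite lattice of rank $16$, and assume that $A$ has at most $8$ generators. Consider all pairs $(S,\iota)$, where $S$ is such a lattice and $\iota\colon A\cong D(S)$, weighted by $|\mathrm{Aut}(S,\iota)|^{-1}$. For $\mu\in A$ and $0<m\le1$, the mean number of vectors of square $-2m$ in the coset $\iota(\mu)$ is less than $580/\sqrt{|A|}$.
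\end{lemma}

\begin{proof}
We may assume that $m+\mu^2/2\in\Z$. By the Siegel--Weil formula \cite{Wei65}, the mean is the Eisenstein coefficient \cite{BK01}
\[
\frac{(2\pi)^8m^7}{7!\,\sqrt{|A|}}\prod_p\delta_p,\qquad
\delta_p=\sum_{a\ge0}\ \sum_{u\in(\Z/p^a)^\times}p^{-16a}\sum_{x}e^{2\pi iu(m+x^2/2)/p^a},
\]
where $x$ runs over the coset $\iota(\mu)$ modulo $p^aS$. The lattice $S\otimes\Z_p$ has a unimodular summand of rank at least $8$. Hence each normalized Gauss sum has absolute value at most $p^{-4a}$, and $\prod_p\delta_p\le\zeta(3)$. Finally, $\zeta(3)(2\pi)^8/7!<580$.
\end{proof}

\begin{proposition}\label{prop:k3}
For $\Kn$-type, $\cM$ contains a complete curve if $d>(N+\gamma^2)\Delta$ for some admissible $\Delta\ge2^{30}$.
\end{proposition}

\begin{proof}
Put $E=d-N\Delta>\gamma^2\Delta$. The lattice $\Z v+\Z h+\Z f$ has signature $(2,1)$ and determinant $-2E$. By Subsection \ref{ss:admissible}, its saturation $L$ has $|D(L)|=2E/\gamma^2$. Let $v^*\in L_\Q$ be the first vector of the basis dual to $v,h,f$. Then $(v^*)^2=-\Delta/2E$.

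By \cite[Corollary 1.12.3]{Nik79}, $L\oplus T$ embeds primitively in an even unimodular lattice of signature $(4,20)$. So Lemma \ref{lem:siegel} applies to $A=D(L\oplus T)(-1)$, which has order $128E/\gamma^2$. Gluing any pair $(S,\iota)$ to $L\oplus T$ gives such a unimodular lattice, in which $L\oplus T$ is primitive. By \cite[Theorem 1.14.4]{Nik79}, it is isomorphic to $\tL$ by an isometry that is the identity on $L$. Thus each pair gives an embedding $\cD_T\subset\cD\cap\xi^\perp$. As $\cD_T$ has dimension three, it is enough to find a pair with $\cD_T\subset\cD^\circ$.

If $\cD_T\not\subset\cD^\circ$, then Lemma \ref{lem:nowall} gives a vector
\[
r=jv^*+r_T+r_S\in\tL,\qquad r^2=-2,
\]
with $r_T\in T^\vee$ negative or zero and $r_S\in S^\vee$. Here $j=r\cdot v\in\gamma\Z$, and $j^2\le4E/\Delta$.

We claim that $r_S\ne0$. Otherwise $r\in L\oplus T$. Since all squares in $T$ are divisible by $4$, this forces $r=jv^*\in L$ and $j^2=4E/\Delta>4\gamma^2$. But $\gamma r\in\Z v+\Z h+\Z f$, so $\gamma r\cdot v^*=-2\gamma/j$ is an integer. This is a contradiction.

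Hence $r_S^2=-2m$ with $0<m\le1$. The class $\mu\in A$ of $r_S$ is determined by $j$ and the class of $r_T$ in $D(T)$, and $\mu$ determines $m$. So $(m,\mu)$ belongs to a set that does not depend on $(S,\iota)$ and has at most
\[
64\Big(1+\frac4\gamma\sqrt{E/\Delta}\Big)\le\frac{320}\gamma\sqrt{E/\Delta}
\]
elements. By Lemma \ref{lem:siegel}, the mean number of vectors of $S^\vee$ with these invariants is less than
\[
\frac{320\cdot580}{\sqrt{128\Delta}}<\frac{2^{15}}{\sqrt\Delta}\le1 .
\]
Some pair therefore has no such vector.
\end{proof}

\subsection{The remaining degrees}

\begin{lemma}\label{lem:burgess}
For every $\varepsilon>0$ we have $\Delta(\cM)\ll_\varepsilon\gamma\,(d/\gamma)^{1/4+\varepsilon}$.
\end{lemma}

\begin{proof}
We may take $b_0$ odd. Let $q$ be the product of the primes dividing $d$ but not $2\gamma$, so that $q\le2d/\gamma$. Suppose that $\Delta>0$, that $\Delta\equiv-b_0^2\pmod{8\gamma}$, and that $-\Delta$ is a nonzero square modulo every prime dividing $q$. By Hensel's lemma, $-\Delta$ has a square root in $\Z_p$ congruent to $b_0$ modulo $\gamma$, for every $p\mid2d$. So $\Delta$ is admissible.

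Write $\Delta=\Delta_1+8\gamma x$, where $0<\Delta_1\le8\gamma$ and $\Delta_1\equiv-b_0^2\pmod{8\gamma}$. The number of $x\in[0,H)$ satisfying the conditions modulo $q$ is the average of
\[
\sum_{0\le x<H}\chi(-\Delta_1-8\gamma x)
\]
over the $q^{o(1)}$ real characters $\chi$ modulo $q$. Since $8\gamma$ is prime to $q$, each of these is, up to sign, a character sum over an interval of length $H$. Take $H=\lceil q^{1/4+\varepsilon}\rceil$. The principal character contributes $Hq^{-o(1)}$. As $q$ is squarefree, Burgess's theorem \cite{Bur63} bounds each other sum by $O_\varepsilon(Hq^{-\delta})$ for some $\delta=\delta(\varepsilon)>0$. So there is a solution $x<H$ when $q$ is large. For bounded $q$ there is one with $x<q$.
\end{proof}

\begin{theorem}\label{thm:final}
Among all components $\cM$, of either type and any dimension, with $\gamma\le\sqrt n$ and $d\le N\Delta(\cM)$, only finitely many contain a complete curve.
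\end{theorem}

\begin{proof}
By Lemma \ref{lem:burgess}, the inequality $d\le N\Delta(\cM)$ gives $(d/\gamma)^{5/7}\ll N$. Hence
\[
d\ll\gamma N^{7/5}\ll N^{19/10}.
\]
For large $n$ we therefore have $d\le cN^2$ and $\gamma\ne2N$, and Theorem \ref{thm:structure} excludes complete curves. For each remaining $n$ the degree is bounded, which leaves finitely many components.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:kum} and \ref{thm:k3}]
Take $\gamma=1$, so that $\Delta(\cM)=\Delta(d)$. The non-existence statements follow from Theorem \ref{thm:final}. The existence statements follow from Propositions \ref{prop:kum} and \ref{prop:k3}. For the latter, note that $N+\gamma^2=n$ and that $2^{30}\Delta(d)$ is admissible.
\end{proof}

\begin{thebibliography}{BKPS98}

\bibitem[Ban93]{Ban93} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993).

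\bibitem[BBFW]{BBFW} I.~Barros, P.~Beri, L.~Flapan, and B.~Williams, \emph{Cones of Noether--Lefschetz divisors and moduli spaces of hyperk\"ahler manifolds}, arXiv:2407.07622.

\bibitem[BHT15]{BHT15} A.~Bayer, B.~Hassett, and Y.~Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem[BM14]{BM14} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem[Bor99]{Bor99} R.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999); correction, \textbf{105} (2000).

\bibitem[BKPS98]{BKPS98} R.~Borcherds, L.~Katzarkov, T.~Pantev, and N.~Shepherd-Barron, \emph{Families of K3 surfaces}, J. Algebraic Geom. \textbf{7} (1998).

\bibitem[BK01]{BK01} J.~H. Bruinier and M.~Kuss, \emph{Eisenstein series attached to lattices and modular forms on orthogonal groups}, Manuscripta Math. \textbf{106} (2001).

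\bibitem[BM19]{BM19} J.~H. Bruinier and M.~M\"oller, \emph{Cones of Heegner divisors}, J. Algebraic Geom. \textbf{28} (2019).

\bibitem[Bur63]{Bur63} D.~A. Burgess, \emph{On character sums and $L$-series. II}, Proc. London Math. Soc. \textbf{13} (1963).

\bibitem[CE03]{CE03} H.~Cohn and N.~Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. \textbf{157} (2003).

\bibitem[CG19]{CG19} H.~Cohn and F.~Gon\c calves, \emph{An optimal uncertainty principle in twelve dimensions via modular forms}, Invent. Math. \textbf{217} (2019).

\bibitem[CT22]{CT22} H.~Cohn and N.~Triantafillou, \emph{Dual linear programming bounds for sphere packing via modular forms}, Math. Comp. \textbf{91} (2022).

\bibitem[DM22]{DM22} O.~Debarre and E.~Macr\`i, \emph{Complete curves in the moduli space of polarized K3 surfaces and hyper-K\"ahler manifolds}, arXiv:2108.00429.

\bibitem[Ima24]{Ima24} D.~Imaike, \emph{Analytic torsion for irreducible holomorphic symplectic fourfolds with involution, I: Construction of an invariant}, arXiv:2406.18023.

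\bibitem[KLM19]{KLM19} A.~L. Knutsen, M.~Lelli-Chiesa, and G.~Mongardi, \emph{Wall divisors and algebraically coisotropic subvarieties of irreducible holomorphic symplectic manifolds}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[KM90]{KM90} S.~Kudla and J.~Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990).

\bibitem[Loo03]{Loo03} E.~Looijenga, \emph{Compactifications defined by arrangements, II}, Duke Math. J. \textbf{119} (2003).

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer, 2011.

\bibitem[McG03]{McG03} W.~McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. \textbf{326} (2003).

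\bibitem[Nik79]{Nik79} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

\bibitem[Son23]{Son23} J.~Song, \emph{On the image of the period map for polarized hyperk\"ahler manifolds}, arXiv:2101.04791.

\bibitem[Wei65]{Wei65} A.~Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. \textbf{113} (1965).

\bibitem[Wie18]{Wie18} B.~Wieneck, \emph{Monodromy invariants and polarization types of generalized Kummer fibrations}, Math. Z. \textbf{290} (2018).

\bibitem[Yos16]{Yos16} K.~Yoshioka, \emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. \textbf{69} (2016).

\end{thebibliography}

\end{document}
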